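\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ulW}{\underline W}
\newcommand{\ua}{{\underline a}}
\newcommand{\ud}{{\underline d}}
\newcommand{\supp}{\operatorname{supp}}
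\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\mathrm{pr}}

\title[Seshadri stratifications via lowest monomials]{Seshadri stratifications and Young-tableaux via lowest monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller constructed a multiprojective Seshadri stratification on every partial flag variety in type \texttt{A} and showed that the values of its quasi-valuation correspond to semistandard Young-tableaux. We give a short proof, valid in every characteristic. It uses no straightening relations, no Weyl group combinatorics and no earlier theorem on Schubert varieties, standard monomials or Seshadri stratifications.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field, $G=\mathrm{SL}_n(\K)$, and $G/Q$ the variety of flags in $\K^n$ with dimensions $1\le k_1<\dots<k_m<n$. We denote by $R$ the multihomogeneous coordinate ring of the Pl\"ucker embedding
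\[
G/Q\hookrightarrow\prod_{j=1}^m\PP\big({\textstyle\bigwedge^{k_j}}\K^n\big).
\]
In \cite{M}, M\"uller showed that certain Schubert varieties form a \emph{multiprojective Seshadri stratification} of $G/Q$, with the Pl\"ucker coordinates as extremal functions. Iterated vanishing orders along the strata then define a quasi-valuation $\cV$ on $R$. We reprove the existence of this stratification and his main result.

\medskip\noindent
\textbf{Theorem} (Theorem~\ref{thm:strat} and Corollary~\ref{cor:main}). The quasi-valuation $\cV$ has at most one-dimensional leaves. Its image is in bijection with the semistandard Young-tableaux with entries in $\{1,\dots,n\}$ and column lengths in $\{k_1,\dots,k_m\}$. The stratification is normal and balanced, and its standard monomial theory is that of Hodge and Young.
\medskip

Seshadri stratifications are due to Chiriv\`i, Fang and Littelmann \cite{CFL}. They grew out of the case of Grassmann varieties, treated by Fang and Littelmann in \cite{FL}. The proof in \cite{M}, written in characteristic zero, relies on four substantial results: the standard monomial basis of $R$ (\cite{H}, \cite[Chapter 2]{S}), the stratification of Grassmann varieties, the smoothness of Schubert varieties in codimension one, and the general theory of \cite{CFL}. In addition, it determines the covering relations among the strata by lifting Weyl group cosets. One could replace the basis theorem by the results on stratifications of Hodge type in \cite[Section 16]{CFL}. This requires knowing the stratification and its bonds in advance, and it rests on the valuation theorem of Rees. The extension to all Dynkin types in \cite{M2} uses the path model.

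Our proof comes from the following observation. Each stratum is parametrized by a linear space of matrices, and its functions are invariant under adding a row to a later one. Such invariance survives both passing to a lowest coefficient and dividing by a variable of the earlier row. The inequalities which make a tableau semistandard then become instances of one elementary fact: highest weights of $\mathrm{SL}_2$ are non-negative. This yields a basis of the coordinate ring of each stratum, and its normality, in a single step (Proposition~\ref{prop:basis}). The axioms, the bonds and $\cV$ are read off from these bases, without ever describing the covering relations. From algebraic geometry we need only basic facts, such as Krull's principal ideal theorem and the smoothness of normal varieties in codimension one.

The conclusions of Proposition~\ref{prop:basis} are classical in substance; see \cite{H,DP,S} for bases and invariants, \cite{KR} for normality, and \cite{L} for an elementary account by straightening. We do not know an earlier source for the proof of the inequalities \eqref{eq:GT} given here. The other ideas are borrowed. Linear independence via diagonal monomials is standard \cite[Chapter 14]{MS}, and reading Gelfand-Tsetlin patterns from extreme monomials appears in \cite{O}. Equation~\eqref{eq:pieri} is a familiar property of Hodge algebras \cite{DEP}. Lemma~\ref{lem:extremal} is from \cite{CFL}, and its use in Proposition~\ref{prop:min} follows the pattern of \cite[Section 5]{FL}.

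Section~\ref{sec:def} recalls the definitions and Section~\ref{sec:flag} proves the theorem. The appendix, which is not needed for this, contains a short proof of the second theorem stated in the introduction of \cite{M}, a volume formula for the leading term of the Hilbert polynomial. Only there do we quote results of \cite{CFL}.

\section{Multiprojective Seshadri stratifications}\label{sec:def}

Let $X\subseteq\PP(V_1)\times\dots\times\PP(V_m)$ be a closed subvariety. Its \emph{multicone} $\hat X\subseteq V_1\times\dots\times V_m$ is the closure of the set of all representatives of its points, and $R=\K[\hat X]$. We write $[m]=\{1,\dots,m\}$.

Suppose that for each $p$ in a finite set $A$ we are given a non-empty set $I_p\subseteq[m]$, an irreducible closed subvariety $X_p$ of the projection of $X$ to the factors in $I_p$, and a non-constant multihomogeneous \emph{extremal function} $f_p\in R$ involving only these factors. Filling the other factors with zeros places $\hat X_p$ inside $\hat X$. We order $A$ by inclusion of these multicones.

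\begin{definition}[{\cite[Definition 2.1]{M}}]
These data form a \textbf{Seshadri stratification} if $X$ is one of the $X_p$, all $X_p$ are smooth in codimension one, and:
\begin{enumerate}[label=(S\arabic*)]
\item $\hat X_q$ has codimension one in $\hat X_p$ whenever $p$ covers $q$;
\item $f_q$ is zero on $\hat X_p$ unless $q\le p$;
\item the zero set of $f_p$ on $\hat X_p$ is the union of $\{0\}$ and all $\hat X_q$ with $q$ covered by $p$.
\end{enumerate}
\end{definition}

To speak of vanishing orders, one takes the multicones to be smooth in codimension one as well. For flag varieties we will prove this. We also adjoin an auxiliary least element $p_{-1}$ with $\hat X_{p_{-1}}=\{0\}$.

Let $\fC:p_N>\dots>p_0$ be a maximal chain in $A$. Let $\nu_i$ be the vanishing order along the divisor $\hat X_{p_{i-1}}\subseteq\hat X_{p_i}$. The number $b_i=\nu_i(f_{p_i})$ is called a \emph{bond}. For $g\in R\setminus\{0\}$ put $g_N=g$ and
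\begin{equation}\label{eq:VC}
g_{i-1}=\frac{g_i^{\,b_i}}{f_{p_i}^{\,\nu_i(g_i)}}\bigg|_{\hat X_{p_{i-1}}},
\qquad
\cV_\fC(g)=\sum_{i=0}^N\frac{\nu_i(g_i)}{b_i\cdots b_N}\,e_{p_i}\in\Q^A.
\end{equation}
Fix a total order refining the partial order of $A$, and order $\Q^A$ lexicographically, starting with the largest element of $A$. The \textbf{quasi-valuation} and the \textbf{fan of monoids} are
\[
\cV(g)=\min_\fC\cV_\fC(g),\qquad\Gamma=\cV(R\setminus\{0\}).
\]
The \emph{leaves} of $\cV$ are the quotient spaces $\{\cV\ge\ua\}/\{\cV>\ua\}$, where $\cV(0)=\infty$.

The stratification is \emph{normal} if each $\Gamma_\fC=\Gamma\cap\Q^\fC$ consists of all non-negative vectors in the lattice $\cL^\fC$ which it generates. It is \emph{balanced} if $\Gamma$ does not depend on the total order. A non-zero element of $\Gamma$ is \emph{indecomposable} if it is not a sum $\ua^1+\ua^2$ of non-zero elements of $\Gamma$ with $\min\supp\ua^1\ge\max\supp\ua^2$. After choosing a function for each indecomposable value, one obtains the \emph{standard monomials} by multiplying these functions along such ordered decompositions.

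\begin{lemma}\label{lem:extremal}
For all $p\in A$ we have $\cV_\fC(f_p)\ge e_p$, with equality if $p\in\fC$.
\end{lemma}

\begin{proof}
Let $p_j$ be the least element of $\fC$ with $p_j\ge p$. As $f_p$ is non-zero on $\hat X_p\subseteq\hat X_{p_j}$, the coefficients of $\cV_\fC(f_p)$ above $p_j$ vanish, and the one at $p_j$ is $\nu_j(f_p)/b_j$. If $p_j=p$, it equals $1$ and all later functions in \eqref{eq:VC} are $1$. If $p_j>p$, it is positive by (S2), so $\cV_\fC(f_p)>e_p$.
\end{proof}

\begin{proposition}\label{prop:min}
Suppose that all bonds are $1$. Then every $\cV_\fC$ is a valuation. If $g=\sum c_\ua\prod_pf_p^{a_p}\ne0$, where $c_\ua\in\K$ and the exponents $\ua\in\N_0^A$ are supported on chains, then
\[
\cV(g)=\min\{\ua\mid c_\ua\ne0\}.
\]
\end{proposition}

\begin{proof}
Each step of \eqref{eq:VC} is multiplicative, so $\cV_\fC(gh)=\cV_\fC(g)+\cV_\fC(h)$. If $\nu_N(g)<\nu_N(h)$, then $g+h$ and $g$ have the same order and the same next function. If the orders agree, then either $g+h$ has larger order or $(g+h)_{N-1}=g_{N-1}+h_{N-1}$. Induction along the chain gives $\cV_\fC(g+h)\ge\min\{\cV_\fC(g),\cV_\fC(h)\}$.

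By Lemma~\ref{lem:extremal}, $\cV_\fC(\prod_pf_p^{a_p})\ge\ua$, with equality if $\supp\ua\subseteq\fC$. Let $\ua$ be the least exponent occurring in $g$. Then $\cV_\fC(g)\ge\ua$ for all $\fC$. If $\fC$ contains $\supp\ua$, one term of $g$ has value $\ua$ and all others have larger value, so $\cV_\fC(g)=\ua$.
\end{proof}

\section{Flag varieties in type \texttt{A}}\label{sec:flag}

\subsection{The underlying poset and the strata}

Let $X=G/Q$ and $k=k_m$. Let $\ulW$ be the set of \emph{columns}, that is, of subsets $\theta=\{\theta_1<\theta_2<\cdots\}$ of $[n]$ with $|\theta|\in\{k_1,\dots,k_m\}$. It is partially ordered by
\[
\phi\le\theta\quad\Longleftrightarrow\quad|\phi|\ge|\theta|\ \text{ and }\ \phi_t\le\theta_t\text{ for all }t\le|\theta|.
\]
A semistandard tableau $T$ with these column lengths is a weakly increasing, possibly empty, sequence in $\ulW$. We denote the set of these tableaux by $\mathrm{SSYT}_Q$, and write $T\le\theta$ if all columns of $T$ are $\le\theta$. Let $p_\theta$ be the Pl\"ucker coordinate of $\theta$. We put $p_T=\prod p_\phi$ and $e_T=\sum e_\phi$, where $\phi$ runs over the columns of $T$.

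Let $|\theta|=k_s$. M\"uller's data are $I_\theta=\{s,\dots,m\}$, $f_\theta=p_\theta$ and the Schubert variety
\[
X_\theta=\{F_s\subset\dots\subset F_m\mid\dim F_j=k_j,\ \dim(F_s\cap\K^{\theta_t})\ge t\text{ for all }t\le k_s\},
\]
where $\K^i\subseteq\K^n$ is spanned by the first $i$ basis vectors. For the largest column $\{n-k_1+1,\dots,n\}$ the inequalities always hold, so its stratum is $X$.

Let $M_\theta$ be the vector space of pairs $(x,u)$, with $x$ a $k\times n$ matrix and $u\in\K^m$, such that
\[
x_{t,i}=0\ \text{ for }t\le k_s,\ i>\theta_t,\qquad u_j=0\ \text{ for }j<s.
\]
A flag lies in $X_\theta$ if and only if it is spanned by the initial rows of such a matrix of rank $k$; to find one, choose its rows $x_1,x_2,\dots$ successively. Hence $\hat X_\theta$ is the closure of the image of $M_\theta$ under
\[
(x,u)\longmapsto(u_j\,x_1\wedge\dots\wedge x_{k_j})_{j\in[m]}.
\]
So $X_\theta$ and $\hat X_\theta$ are irreducible, and $R_\theta=\K[\hat X_\theta]$ is the subalgebra of the polynomial ring $\K[M_\theta]$ generated by the functions
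\[
p_\phi=u_j\det(x_{t,i})_{t\le k_j,\,i\in\phi}\qquad(|\phi|=k_j).
\]
The group $H$ of invertible lower triangular $k\times k$ matrices acts on $M_\theta$: an element $b$ sends $x$ to $bx$ and $u_j$ to $u_j/(b_{1,1}\cdots b_{k_j,k_j})$. It fixes every $p_\phi$, so $R_\theta\subseteq\K[M_\theta]^H$.

\subsection{Lowest monomials}

List the variables column by column, from the right:
\[
x_{1,n},\dots,x_{k,n},\quad x_{1,n-1},\dots,x_{k,n-1},\quad\dots,\quad x_{1,1},\dots,x_{k,1},\quad u_1,\dots,u_m.
\]
Of two monomials, the \emph{lower} one is that with the smaller exponent at the first variable where they differ. This order is compatible with multiplication, and the lowest monomial of a minor is its diagonal.

If $\phi\le\theta$, the diagonal term of $p_\phi$ is non-zero on $M_\theta$. If $\phi\nleq\theta$, then either the factor $u_j$ vanishes on $M_\theta$, or $\phi_t>\theta_t$ for some $t$. In the second case the first $t$ rows of the minor are supported in $t-1$ columns. Therefore
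\begin{equation}\label{eq:vanish}
p_\phi\text{ vanishes on }\hat X_\theta\quad\Longleftrightarrow\quad\phi\nleq\theta.
\end{equation}
Moreover, for $T\le\theta$ the lowest monomial of $p_T\in\K[M_\theta]$ is $u^dx^a$, where $d_j$ counts the columns of length $k_j$ and $a_{t,i}$ counts the entries $i$ in row $t$. This monomial determines $T$.

\begin{lemma}\label{lem:sl2}
Let $h(y,z)\ne0$ be a polynomial in two vectors of the same length, and possibly in further variables. Suppose that $h$ is homogeneous of degree $\alpha$ in $y$ and of degree $\beta$ in $z$, and that $h(y,z+cy)=h(y,z)$ for all $c\in\K$. Then $\beta\le\alpha$.
\end{lemma}

\begin{proof}
For all $c\in\K^\times$ we have
\[
h(y+cz,\,z)=h(y+cz,\,-c^{-1}y)=(-1)^\beta c^{\alpha-\beta}\,h(z+c^{-1}y,\,y).
\]
The coefficient of $c^0$ on the left is $h\ne0$. On the right, all exponents of $c$ are at most $\alpha-\beta$.
\end{proof}

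\begin{proposition}\label{prop:basis}
The functions $p_T$ with $T\in\mathrm{SSYT}_Q$ and $T\le\theta$ form a basis of $\K[M_\theta]^H$. Consequently $R_\theta=\K[M_\theta]^H$, and this ring is normal.
\end{proposition}

\begin{proof}
These $p_T$ have distinct lowest monomials, so they are linearly independent.

Every invariant is a sum of invariants of the form $u^df(x)\ne0$, with $d_j=0$ for $j<s$. Fix one of them. Invariance under diagonal matrices says that $f$ is homogeneous of degree $\lambda_t=\sum_{j:\,k_j\ge t}d_j$ in row $t$. The Young diagram of $\lambda$ has $d_j$ columns of length $k_j$. Let $x^a$ be the lowest monomial of $f$. Fill row $t$ of the diagram in weakly increasing order, using $a_{t,i}$ times the entry $i$, and call the result $T$. Its columns increase strictly provided that
\begin{equation}\label{eq:GT}
a_{t+1,1}+\dots+a_{t+1,\ell}\ \le\ a_{t,1}+\dots+a_{t,\ell-1}\qquad\text{for all }t<k,\ \ell\le n.
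\end{equation}

If $x_{t,\ell}$ vanishes on $M_\theta$, the right side of \eqref{eq:GT} is $\lambda_t$, and the left side is at most $\lambda_{t+1}\le\lambda_t$. Otherwise all entries of
\[
y=(x_{t,1},\dots,x_{t,\ell})\quad\text{and}\quad z=(x_{t+1,1},\dots,x_{t+1,\ell})
\]
are coordinates on $M_\theta$. Call the variables listed before $x_{t,\ell}$ \emph{early}. Expand $f$ as a polynomial in the early variables, and let $h$ be the coefficient of the lowest monomial in this expansion.

Adding $c$ times row $t$ to row $t+1$ fixes $f$. This operation changes an early variable only by a multiple of a still earlier one, so it changes a monomial in the early variables only by higher monomials. On the remaining variables it acts by $z\mapsto z+cy$. Comparing lowest coefficients gives $h(y,z+cy)=h(y,z)$.

The lowest monomial of $h$ is the part of $x^a$ in the remaining variables. The first of these is $x_{t,\ell}$, so $h$ is divisible by $x_{t,\ell}^{a_{t,\ell}}$. The quotient is again invariant under $z\mapsto z+cy$. It is homogeneous in $z$ and in $y$, and its two degrees are the left and the right side of \eqref{eq:GT}. Lemma~\ref{lem:sl2} therefore proves \eqref{eq:GT}.

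Thus $T$ is semistandard, and $T\le\theta$ because $u^dx^a$ involves only coordinates of $M_\theta$. Subtracting a multiple of $p_T$ from $u^df$ gives zero or raises the lowest monomial, and it does not change $d$ or $\lambda$. There are finitely many monomials of these degrees. Repeating the step therefore expresses $u^df$ in terms of the $p_T$.

Finally, a fraction of elements of $R_\theta$ which is integral over $R_\theta$ lies in the polynomial ring $\K[M_\theta]$. It is $H$-invariant, so it lies in $R_\theta$.
\end{proof}

\subsection{The stratification}

\begin{theorem}[{cf.\ \cite[Theorem 11.6]{M}}]\label{thm:strat}
The varieties $X_\theta$ and the functions $p_\theta$ form a Seshadri stratification of $G/Q$ with underlying poset $\ulW$. All $X_\theta$ and $\hat X_\theta$ are normal varieties, and all bonds are $1$.
\end{theorem}

\begin{proof}
The multicone $\hat X_\theta$ is normal by Proposition~\ref{prop:basis}. So is $X_\theta$, since an open subset of $\hat X_\theta$ is a locally trivial torus bundle over it. In particular, both are smooth in codimension one.

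If $\phi\le\theta$, then $M_\phi\subseteq M_\theta$ and hence $\hat X_\phi\subseteq\hat X_\theta$. The converse and (S2) follow from \eqref{eq:vanish}.

Let $\phi\le\theta$. By \eqref{eq:vanish} and Proposition~\ref{prop:basis}, the ideal $I(\hat X_\phi)\subseteq R_\theta$ is spanned by the basis vectors $p_T$ with $T\nleq\phi$. This remains true for the auxiliary element with stratum $\{0\}$, below which only the empty tableau lies. A tableau $T\le\theta$ lies below no element covered by $\theta$ exactly when $\theta$ is its last column. Hence
\begin{equation}\label{eq:pieri}
p_\theta R_\theta=\bigcap_{\theta\text{ covers }\phi}I(\hat X_\phi).
\end{equation}
Taking zero sets gives (S3). The $\hat X_\phi$ in \eqref{eq:pieri} are irreducible and none contains another, so they are the components of the zero set of $p_\theta$. Krull's principal ideal theorem gives (S1). Localizing \eqref{eq:pieri} at $I(\hat X_\phi)$ shows that $p_\theta$ generates the maximal ideal, so the bond is $1$.
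\end{proof}

\subsection{The fan of monoids}

\begin{corollary}[{cf.\ \cite[Corollary 11.11]{M}}]\label{cor:main}
For every total order refining $\ulW$, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item The map $\mathrm{SSYT}_Q\to\Gamma$, $T\mapsto e_T$ is a bijection. The leaf at $e_T$ is one-dimensional and spanned by $p_T$.
\item The stratification is normal and balanced.
\item The indecomposable elements of $\Gamma$ are the $e_\theta$ with $\theta\in\ulW$.
\item The standard monomials in the Pl\"ucker coordinates are the $p_T$ with $T\in\mathrm{SSYT}_Q$, and they form a basis of $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:basis}, applied to the largest column, shows that the $p_T$ form a basis of $R$. By Theorem~\ref{thm:strat} and Proposition~\ref{prop:min}, every non-zero element of $R$ satisfies
\[
\cV\Big(\sum_Tc_T\,p_T\Big)=\min\{e_T\mid c_T\ne0\}.
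\]
A tableau is determined by the multiplicities of its columns, so (a) follows. In particular $\Gamma_\fC=\N_0^\fC$ for every maximal chain and every total order, which gives (b) and (c). The ordered decomposition of $e_T$ into indecomposables lists the columns of $T$ from right to left, which gives (d).
\end{proof}

For the full flag variety, $\mathrm{SSYT}_Q$ consists of all semistandard tableaux with entries in $[n]$ and fewer than $n$ rows. This is the case stated in the introduction of \cite{M}.

\begin{example}
For the full flags in $\K^3$, the columns $23$ and $1$ are incomparable. The relation $p_{23}p_1=p_{13}p_2-p_{12}p_3$ gives $\cV(p_{23}p_1)=e_{13}+e_2$, because $3$ is the largest column.
\end{example}

\appendix

\section{The leading term of the Hilbert polynomial}

Now let $X$ be any multiprojective variety of dimension $r$ with a Seshadri stratification. Every maximal chain has $\dim\hat X=r+m$ elements. As in \cite{M}, we also regard the data as a stratification of $\PP(\hat X)$ in the sense of \cite{CFL}. We quote the following from \cite[Sections 6--10]{CFL}: each $\cV_\fC$ is a valuation, $\cV$ takes values in $\Q_{\ge0}^A$ and has at most one-dimensional leaves, and each $\Gamma_\fC$ is a monoid. By Lemma~\ref{lem:extremal}, $\Gamma_\fC$ then contains $\N_0^\fC$.

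Let $\deg:\R^A\to\R^m$ be the linear map with $e_p\mapsto\deg f_p$. For $\ud\in\N_0^m$ put
\[
\sigma_\fC=\deg(\R_{\ge0}^\fC),\qquad\Delta_\fC^{(\ud)}=\{\ua\in\R_{\ge0}^\fC\mid\deg\ua=\ud\}.
\]
Let $G_R$ be the homogeneous part of degree $r$ of the multivariate Hilbert polynomial of $R$.

\begin{theorem}[{cf.\ \cite[Theorem 9.1]{M}}]
For each maximal chain $\fC$ there is a linear map $\pr_\fC:\R^\fC\to\R^r$ such that $(\deg,\pr_\fC)$ maps $\cL^\fC$ isomorphically onto $\Z^m\times\Z^r$. If $\ud\in\N_0^m$ lies on the boundary of none of the cones $\sigma_\fC$, then
\[
G_R(\ud)=\sum_\fC\vol\big(\pr_\fC(\Delta_\fC^{(\ud)})\big).
\]
\end{theorem}

\begin{proof}
\emph{Degrees.} If $g$ is multihomogeneous, the functions in \eqref{eq:VC} satisfy $\deg g_{i-1}=b_i\deg g_i-\nu_i(g_i)\deg f_{p_i}$. The last one, $g_{-1}$, is non-zero at the origin and so has degree $0$. Hence $\deg\cV_\fC(g)=\deg g$. The multihomogeneous components of any function thus have distinct values, and its own value is the least of them. As the leaves are at most one-dimensional, $\dim R_\ud=|\Gamma_\ud|$, where $\Gamma_\ud$ is the set of elements of degree $\ud$ in $\Gamma$.

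\emph{The lattice.} Let $F=\prod_{p\in\fC}f_p$, so that $\cV_\fC(F)=\sum_{p\in\fC}e_p$. Let $\fD$ be another maximal chain. Descending from the top, let $p$ be the last common element before the two chains first differ. Then $\cV_\fC$ and $\cV_\fD$ have the same coefficients above $p$. The coefficient of $\cV_\fD(F)$ at $p$ exceeds $1$. Indeed, $f_p$ contributes $1$, no factor contributes negatively, and the extremal function of the next element of $\fC$ contributes positively by (S2). So for any $g\ne0$ and all large $\ell$,
\[
\cV(gF^\ell)=\cV_\fC(g)+\ell\sum_{p\in\fC}e_p.
\]
Thus $\cV_\fC(g)\in\cL^\fC$. Taking for $g$ a linear form on each $V_j$ shows that $\deg:\cL^\fC\to\Z^m$ is surjective. The denominators in \eqref{eq:VC} are bounded, so $\cL^\fC$ contains $\Z^\fC$ with finite index and has rank $r+m$. A splitting of $\deg$ now yields $\pr_\fC$.

\emph{The count.} Since $R_\ud\ne0$, the vector $\ud$ lies in some $\sigma_\fC$, and hence in its interior. So $\ud$ has positive entries and $G_R(\ud)=\lim_{\ell\to\infty}|\Gamma_{\ell\ud}|/\ell^r$.

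The monoid $\Gamma_\fC$ generates the finite group $\cL^\fC/\Z^\fC$, so it maps onto it. As it contains $\N_0^\fC$, it contains all points of $\cL^\fC$ whose coordinates exceed a suitable constant $c>0$. These points belong to no other $\Gamma_\fD$. If $\Delta_\fC^{(\ud)}$ is non-empty, then $\ud$ is interior to $\sigma_\fC$, so no coordinate vanishes identically on this polytope. Hence only $o(\ell^r)$ points of $\ell\Delta_\fC^{(\ud)}\cap\cL^\fC$ have a coordinate $\le c$. It follows that
\[
|\Gamma_{\ell\ud}|=\sum_\fC\big|\ell\Delta_\fC^{(\ud)}\cap\cL^\fC\big|+o(\ell^r)
=\sum_\fC\big|\ell\,\pr_\fC(\Delta_\fC^{(\ud)})\cap\Z^r\big|+o(\ell^r).
\]
Dividing by $\ell^r$ and letting $\ell\to\infty$ gives the formula.
\end{proof}

Each volume is the growth rate of $|\ell\Delta_\fC^{(\ud)}\cap\cL^\fC|$, so it is the same for all the maps $\pr_\fC$ allowed in \cite{M}.

\end{document}
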